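\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\algA}{\mathbf A}
\newcommand{\algD}{\mathbf D}
\newcommand{\algE}{\mathbf E}
\newcommand{\algF}{\mathbf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{The two-variable Maltsev conditions of finite Taylor algebras}
\author{Claude}
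\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which linear Maltsev conditions in two variables hold in every finite idempotent Taylor algebra. They are the conditions that can be solved, with compatible supports, by semilattice terms, by majority terms and by affine combinations over the integers. This criterion can be tested in polynomial time. It extends Zhuk's theorem on XY-symmetric terms, as well as the known classification for congruence meet-semidistributive varieties.

As an application we describe the finitely tractable promise CSPs whose left structure has two elements. A symmetric Boolean template turns out to be finitely tractable exactly if it sandwiches one explicit six-element structure, which solves a problem of Asimi and Barto. The proofs use an analogue of the $G$-invariant terms of Kazda and Kompatscher for certain infinite groups $G$.
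\end{abstract}

\maketitle

\section{Introduction}

A finite idempotent algebra is \emph{Taylor} if it satisfies some non-trivial Maltsev condition. These algebras mark the border of tractability for constraint satisfaction problems \cite{Bulatov,ZhukDich}, and much work has gone into finding out which identities they are forced to satisfy. They have weak near unanimity (WNU) terms \cite{MM}, cyclic terms \cite{BK}, Siggers terms \cite{Siggers,KMM} and Ol\v{s}\'ak terms \cite{Olsak}. Many of the conditions in use, such as the WNU and Ol\v{s}\'ak identities, are linear and involve only two variables. Instead of proving such results one at a time, one would like to answer the following question: \emph{which linear conditions in two variables hold in all finite Taylor algebras?}

For the smaller class of locally finite congruence meet-semidistributive varieties the answer is known. Following \cite{JMMM}, it was found by Brady \cite{Brady} and by Dragani\'c, Markovi\'c, Uljarevi\'c and Zahirovi\'c \cite{DMUZ}, who showed that a single four-element algebra serves as a test case. These results rely on the absence of affine algebras. For Taylor algebras the question has, to our knowledge, remained open. The strongest result in this direction is due to Zhuk \cite{ZhukXY}: a finite algebra with a WNU term of odd arity has an \emph{XY-symmetric} term of that arity, that is, a term which is symmetric on all tuples with at most two different entries.

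In this paper we answer the question completely. We show that for every finite idempotent Taylor algebra there are a modulus $q$ and a list of $2q+2$ binary terms with the following property. Fix a set of essential arguments, a majority rule on this set, and integer weights on it with sum~$1$. Then there is a term whose value on any tuple of $x$'s and $y$'s is read off the list, according to which variables occur among the essential arguments, which variable has the majority, and the weight of $y$ modulo $q$ (Theorem~\ref{thm:main}). No further two-variable identities hold in all finite Taylor algebras, and this yields a polynomial time test (Corollary~\ref{cor:classification}). Zhuk's theorem and the meet-semidistributive case both follow. We also obtain conditions that are not implied even by symmetric terms of all arities (Example~\ref{ex:new}).

Our approach is related to the work of Kazda and Kompatscher \cite{KK} on terms that are invariant under a finite permutation group $G$. They build such a term one orbit at a time, by applying a new term to the $G$-translates of the current one. The invariance already gained is never lost in this process. They also show that the process can be blocked by an invariant affine space without a fixed point. We consider invariance under infinite groups $G_q$ acting on the atomless Boolean algebra. These groups can map a set onto a proper subset, so invariance under them expresses identities such as $t(y,x,x,x,x)\approx t(x,y,y,x,x)$, which no permutation of finitely many arguments can express. The main work is to show that every affine obstruction disappears when $q$ is replaced by a suitable multiple. The remaining steps use Zhuk's strong subalgebras \cite{ZhukStrong}. Shrinking a symmetric relation along strong subalgebras, with the affine case treated separately, is also the plan of \cite{ZhukStrong,ZhukXY}.

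Additionally, we apply the result to promise CSPs. Barto \cite{Barto} showed that some tractable promise CSPs are not \emph{finitely tractable}, i.e.\ they do not sandwich any tractable finite structure. Asimi and Barto \cite{AB} settled finite tractability for the basic tractable symmetric Boolean templates with negations, and left open the extension to all symmetric Boolean templates. We give this extension in Theorem~\ref{thm:symmetric}.

Section~\ref{sect:background} collects the tools we need. In Section~\ref{sect:ballots} we introduce the candidate solutions, which we call ballots, and the groups $G_q$. Section~\ref{sect:affine} removes the affine obstruction, and Section~\ref{sect:main} proves the classification. Promise CSPs are treated in Section~\ref{sect:pcsp}, and Section~\ref{sect:open} lists some questions.

\section{Background}\label{sect:background}

\subsection{Preliminaries}
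We write $[n]=\{1,\dots,n\}$. An algebra is \emph{finite} if its universe is finite. For an $n$-ary term or operation symbol $t$ and $I\subseteq[n]$, let $t[I]$ be the binary minor obtained by putting $y$ at the positions in $I$ and $x$ at all other positions.

A \emph{two-variable condition} is a finite set $\Sigma$ of identities $f[I]\approx g[J]$. We always interpret the symbols by idempotent terms. A unary symbol then stands for the identity map, so linear identities such as $f[I]\approx x$ are included. A condition is \emph{trivial} if projections satisfy it.

An idempotent term $u$ of arity $n\ge2$ is a \emph{WNU term} if $u[\{1\}]\approx\dots\approx u[\{n\}]$. A finite idempotent algebra is Taylor if and only if it has a WNU term \cite{MM}. A variety is Taylor if its idempotent terms satisfy a non-trivial Maltsev condition.

For a prime $p$, a finite idempotent algebra is \emph{$p$-affine} if its universe is a group $\Z_p^s$ with $s\geq1$, its operations have the form $\sum_i\alpha_i(x_i)$ for endomorphisms $\alpha_i$, and $x-y+z$ is a term operation. We call $p$ an \emph{affine prime} of $\algA$ if the variety generated by $\algA$ contains a $p$-affine algebra. On a $p$-affine algebra, the coefficients of an $n$-ary WNU term are equal and sum to the identity. Hence
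\begin{equation}\label{eq:wnu}
p\nmid n\quad\text{and}\quad u(x_1,\dots,x_n)=n^{-1}(x_1+\dots+x_n).
\end{equation}

Powers of finite sets carry the product topology, so they are compact.

\subsection{Strong subuniverses}
Zhuk \cite{ZhukStrong} distinguishes three \emph{types} of \emph{strong} subuniverses: binary absorbing (with a given term), central, and PC. A subuniverse is \emph{non-trivial} if it is non-empty and proper. We do not need the definitions of the types, but only the following facts.

\begin{theorem}[{\cite[Theorem 3.3, Lemma 3.4, Theorem 3.5]{ZhukStrong}}]\label{thm:zhuk}
Let $\algD$ be a finite idempotent Taylor algebra.
\begin{enumerate}
\item If $|D|\ge2$, then $\algD$ has a non-trivial strong subuniverse or a $p$-affine quotient for some prime $p$.
\item Let $R\le\algD^2$ be subdirect and let $B$ be a strong subuniverse of type $\mathcal T$. If $\mathcal T$ is PC, assume that $\algD$ has no non-trivial central subuniverse. Then $\{b:(a,b)\in R\text{ for some }a\in B\}$ is a strong subuniverse of type $\mathcal T$.
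\item Let $n\ge3$, let $R\le\algD^n$ be subdirect and let $B$ be a strong subuniverse. If for every $i\in[n]$ some tuple of $R$ has all entries other than the $i$-th in $B$, then $R\cap B^n\neq\emptyset$.
\end{enumerate}
\end{theorem}

\subsection{Null designs}
Let $U$ be a finite set. For $u\in U$, let $z_u(Z)\in\{0,1\}$ indicate whether $u\in Z$. A function on the subsets of $U$ has \emph{degree at most $d$} if it is a linear combination of the monomials $z_S=\prod_{u\in S}z_u$ with $|S|\le d$. The coefficients may lie in any abelian group.

Let $\Lambda$ be a subring of $\Q$. A formal $\Lambda$-linear combination $\xi=\sum_Z\xi(Z)\langle Z\rangle$ of $s$-element subsets of $U$ is \emph{$d$-null} if $\sum_{Z\supseteq S}\xi(Z)=0$ whenever $|S|\le d$. Equivalently, it annihilates all rational functions on subsets that have degree at most $d$. The basic examples are the \emph{$d$-pods}
\[
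\sum_{\eps\in\{0,1\}^{d+1}}(-1)^{|\eps|}\,\big\langle Z\cup\{u_1^{\eps_1},\dots,u_{d+1}^{\eps_{d+1}}\}\big\rangle ,
\]
where the $2d+2$ points $u_l^0,u_l^1$ are distinct and lie outside $Z$. The next lemma goes back to Graver and Jurkat \cite{GJ}; see also \cite{Wilson}. We include the short proof.

\begin{lemma}\label{lem:pods}
For $d\geq -1$, every $d$-null combination is a $\Lambda$-linear combination of $d$-pods.
\end{lemma}

\begin{proof}
We use induction on $|U|$. The case $d=-1$ is trivial. If $s\le d$ or $|U|-s\le d$, then $\xi=0$, because $z_Z$ or $\prod_{u\notin Z}(1-z_u)$ has degree at most $d$ and singles out $Z$ among the $s$-sets.

Otherwise pick $u\in U$. The combination $Z\mapsto\xi(Z\cup\{u\})$ of $(s-1)$-subsets of $U\setminus\{u\}$ is $(d-1)$-null, and so it is a combination of $(d-1)$-pods. Each of these involves $s-1+d<|U|-1$ points, so it can be extended to a $d$-pod by a pair $u,u'$ with $u'$ unused. Subtracting the extended pods from $\xi$ leaves a $d$-null combination of subsets of $U\setminus\{u\}$, to which the induction hypothesis applies.
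\end{proof}

\section{Ballots and the groups $G_q$}\label{sect:ballots}

A \emph{majority family} on a finite non-empty set $S$ is a family of subsets in which any two members intersect, and which contains exactly one of $I$ and $S\setminus I$ for every $I\subseteq S$. Such a family is closed upwards. Every family of non-empty, pairwise intersecting subsets extends to a majority family, namely to any maximal family with these two properties.

\begin{definition}
An $n$-ary \emph{ballot} is a triple $\beta=(S,\cM,w)$, consisting of a non-empty \emph{support} $S\subseteq[n]$, a majority family $\cM$ on $S$, and \emph{weights} $w\colon S\to\Z$ with sum $1$. The \emph{outcome} of $I\subseteq[n]$ is
\[
\beta(I)=\begin{cases}\bot&\text{if }I\cap S=\emptyset,\\ \top&\text{if }S\subseteq I,\\ \big(m,\sum_{i\in I\cap S}w_i\big)&\text{otherwise,}\end{cases}
\]
where $m=1$ if $I\cap S\in\cM$, and $m=0$ if not. Reducing the weight modulo $q\geq 1$ gives an element $\beta_q(I)$ of
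\[
T_q=\{\bot,\top\}\cup(\{0,1\}\times\Z_q).
\]
A \emph{ballot solution} of a two-variable condition $\Sigma$ assigns to every symbol $f$ a ballot $\beta^f$ of the same arity, so that $\beta^f(I)=\beta^g(J)$ for every identity $f[I]\approx g[J]$ in $\Sigma$.
\end{definition}

\begin{example}\label{ex:Eq}
A ballot $\beta$ defines an idempotent operation $e_\beta$ on $\{0,1\}\times\{0,1\}\times\Z_q$. It sends the arguments $(a_i,b_i,c_i)$ to $(\bigvee_{i\in S}a_i,\ b,\ \sum_{i\in S}w_ic_i)$, where $b=1$ if and only if $\{i\in S:b_i=1\}\in\cM$. These operations include the projections. They are also closed under composition: the new support is the union of the supports of the inner operations at the positions in the outer support, and the other two components depend only on arguments in this union. So they form the clone of an algebra $\algE_q$.

This algebra is Taylor, since the ballot with support $[2q+1]$, simple majority and weights $(1,\dots,1,1-2q)$ gives a symmetric operation. The minor $e_\beta[I]$ determines $\beta_q(I)$ and is determined by it. Thus $T_q$ can be identified with the algebra of binary term operations of $\algE_q$, with $\bot=x$ and $\top=y$.
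\end{example}

We now assemble all ballots into one object. A \emph{weighted algebra} is a Boolean algebra of subsets of a non-empty set $\Omega$, together with a finitely additive function $w$ into $\Z$ with $w(\Omega)=1$, and a family of \emph{large} elements. We require that any two large elements intersect, and that exactly one of $X$ and $X^c=\Omega\setminus X$ is large. The other elements are \emph{small}. Finite weighted algebras are the same as ballots with full support, the positions being the atoms. The outcome of an element is defined as above.

Finite weighted algebras can be amalgamated. Two embeddings of one algebra into two others correspond to surjections $h_1\colon S_1\to S_0$ and $h_2\colon S_2\to S_0$ between sets of atoms. Let
\[
S=\{(i,j)\in S_1\times S_2: h_1(i)=h_2(j)\}.
\]
On each block $h_1^{-1}(a)\times h_2^{-1}(a)$ choose integer weights with the prescribed row and column sums. If $I_1\subseteq S_1$ and $I_2\subseteq S_2$ are large, then so are $h_1(I_1)$ and $h_2(I_2)$. These images intersect, and hence so do the preimages of $I_1$ and $I_2$ in $S$. Therefore the preimages of all large sets extend to a majority family on $S$.

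The two-element algebra embeds into every weighted algebra. So Fra\"iss\'e's theorem \cite[Section 7.1]{Hodges} gives a countable weighted algebra $\cB$ with the \emph{extension property}: every finite extension of a finite subalgebra $\cF\le\cB$ embeds into $\cB$ over $\cF$. We fix $\cB$ for the rest of the paper.

\begin{definition}
For $q\ge1$, let $G_q$ be the group of all Boolean automorphisms of $\cB$ that preserve largeness and preserve $w$ modulo $q$. It acts on functions with domain $\cB$ by $f\mapsto f\circ\gamma$.
\end{definition}

\begin{lemma}\label{lem:generic}
Let $q\ge1$.
\begin{enumerate}
\item\label{itm:hom} Every Boolean isomorphism between finite subalgebras of $\cB$ that preserves largeness, and weights modulo $q$, extends to an element of $G_q$. In particular, the orbits of $G_q$ on $\cB$ correspond to the outcomes in $T_q$.
\item\label{itm:indep} Let $\cF_1,\cF_2$ be finite subalgebras with a common subalgebra $\cF_0$. Some $\gamma\in G_q$ fixes $\cF_0$ pointwise and is such that an atom of $\cF_1$ meets an atom of $\gamma\cF_2$ whenever both lie in the same atom of $\cF_0$.
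\item\label{itm:chips} Let $\cF$ be a finite subalgebra. One can cut finitely many disjoint non-empty pieces with prescribed weights out of prescribed atoms of $\cF$, without exhausting any atom, so that adding or removing a piece never affects largeness in the algebra generated by $\cF$ and the pieces. We call such pieces \emph{chips}. Every redistribution of chips among the atoms that keeps the weights of the atoms modulo $q$ is realised on $\cF$ by an element of $G_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cF\to\cF'$ be such an isomorphism and let $\cG\geq\cF$ be a finite subalgebra. Below each atom of $\cF$, change the weight of one atom of $\cG$ by a suitable multiple of $q$. This turns $\cG$ into an extension of $\cF'$, which embeds into $\cB$ over $\cF'$. So the isomorphism extends to $\cG$, and we conclude by back-and-forth.

(2) Embed the amalgam of $\cF_1$ and $\cF_2$ constructed above into $\cB$ over $\cF_1$, and apply (1).

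(3) Split every atom into its chips and one remainder, which carries the remaining weight. Declare a set large if the union of the old atoms whose remainders it contains is large. This is an extension of $\cF$, so it embeds over $\cF$. The last claim follows from (1).
\end{proof}

\begin{lemma}\label{lem:order}
Let $O$ be a $G_q$-orbit of non-empty small elements.
\begin{enumerate}
\item The pairs $(X,Y)\in O^2$ with $X\subsetneq Y$ form a single orbit.
\item Let $\preceq$ be a $G_q$-invariant quasiorder on $O$. If $X\preceq Z$ for some $X,Z$ that are incomparable under inclusion, then $\preceq$ is all of $O^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weights of the atoms $X$, $Y\setminus X$ and $Y^c$ are determined modulo $q$. A union of these atoms is large exactly if it contains $Y^c$. Now apply Lemma~\ref{lem:generic}(\ref{itm:hom}).

(2) In the algebra generated by $X$ and $Z$, exchange the atoms $X\setminus Z$ and $Z\setminus X$. Their weights agree modulo $q$. The only elements that move are the small sets $X\setminus Z$, $Z\setminus X$, $X$, $Z$, which are permuted among themselves, and their complements. So the exchange extends to $G_q$, and $Z\preceq X$.

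The large sets $X^c$ and $Z^c$ intersect. Let $C$ be a chip of weight $0$ in $X^c\cap Z^c$. Moving $C$ to the atom $X\setminus Z$ shows that $(X\cup C,Z)$ is in the orbit of $(X,Z)$. Hence $X$, $Z$ and $X\cup C$ are equivalent under $\preceq$. By (1), any two nested elements of $O$ are equivalent.

Finally, let $Y_1,Y_2\in O$ and $k=w(Y_1)$. Choose chips $C_1\subseteq Y_1$ and $C_2\subseteq Y_2$ of weight $k$, and a chip $C_3$ of weight $-k$. Then
$Y_1\supseteq C_1\subseteq C_1\cup C_2\cup C_3\supseteq C_2\subseteq Y_2$,
and all these sets lie in $O$. So $Y_1$ and $Y_2$ are equivalent.
\end{proof}

\section{Fixed points in affine spaces}\label{sect:affine}

In this section we show that invariant affine spaces of functions on $\cB$ have fixed points, provided that we may enlarge $q$. The simplest case shows why this freedom is needed.

\begin{example}
Let $K$ be the set of all finitely additive maps $f\colon\cB\to\Z_p$ with $f(\Omega)=1$. It is a $G_1$-invariant affine space. A $G_1$-invariant member would be constant on the non-empty small sets, and so it would vanish on them by additivity. This is impossible, because $\Omega$ is a disjoint union of three small sets. However, the smaller group $G_p$ fixes the element $w\bmod p$ of $K$.
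\end{example}

In general we will obtain the fixed point as a signed average of translates. The coefficients come from the next lemma, which is where the restriction to two variables matters most. For $r\geq1$, let $\Lambda_r$ be the ring of rational numbers whose denominators are coprime to $r$.

\begin{lemma}\label{lem:design}
Let $d,r\ge1$ and $n\ge2$, and let $w_1,\dots,w_n$ be integers with sum $1$. Write $w(I)=\sum_{i\in I}w_i$. There are a finite set $U$, signs $\sigma\colon U\to\{1,-1\}$ with sum $1$, and coefficients $c_\pi\in\Lambda_r$ with sum $1$, such that:
\begin{itemize}
\item $\pi$ ranges over the \emph{admissible} maps, i.e.\ the surjections $U\to[n]$ for which the signs in $\pi^{-1}(i)$ sum to $w_i$ for all $i$;
\item for every rational function $g$ of degree at most $d$ on the subsets of $U$, and every $I\subseteq[n]$, the sum $\sum_\pi c_\pi\, g(\pi^{-1}I)$ depends only on $g$ and $w(I)$.
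\end{itemize}
\end{lemma}

\begin{proof}
Let $U=P\cup M$, where $P$ consists of $N+1$ points of sign $1$ and $M$ of $N$ points of sign $-1$. Here $N\equiv-1\pmod{r\cdot d!}$ and $N\ge\sum_i|w_i|+4d+n$. Any assignment of at most $2d$ points can then be completed to an admissible map in which the other points already meet all fibres. To see this, first correct the sum of each fibre, and then distribute the remaining points in pairs of opposite sign.

We begin by defining the values that we aim for. For $a,b\in\Q$, let $E^{a,b}$ be the linear functional on functions of degree at most $d$ given by
\[
E^{a,b}(z_S)=\frac{\binom a{s}}{\binom{N+1}{s}}\cdot\frac{\binom b{t}}{\binom N{t}},\qquad s=|S\cap P|,\quad t=|S\cap M|.
\]
For integers $0\le a\le N+1$ and $0\le b\le N$, this is the average over all sets with $a$ points in $P$ and $b$ points in $M$. Put $y_u=\sigma(u)z_u$ and $\bar g(Z)=g(U\setminus Z)$. For such $a,b$ we have
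\[
E^{a,b}\Big(\big(\textstyle\sum_uy_u-a+b\big)g\Big)=0\ \text{ if }\deg g<d,\qquad E^{N+1-a,N-b}(g)=E^{a,b}(\bar g).
\]
These are polynomial identities in $a,b$ of degree at most $d\le N$, so they hold for all $a,b$. Therefore the functionals $E_k=E^{k(N+1),kN}$, for $k\in\Z$, satisfy
\begin{equation}\label{eq:E}
E_k\Big(\big(\textstyle\sum_uy_u-k\big)g\Big)=0\ \text{ if }\deg g<d,\qquad E_{1-k}(g)=E_k(\bar g),\qquad E_0(g)=g(\emptyset).
\end{equation}
Moreover, $E_k(z_S)$ is a polynomial in $k$ of degree at most $|S|$, and its values lie in $\Lambda_r$. Indeed, $\binom Nt\equiv\binom{-1}t=\pm1\pmod r$ for $t\le d$, and for $s\ge1$ the first factor equals $k\binom{k(N+1)-1}{s-1}/\binom N{s-1}$.

By induction on $j=0,\dots,d$ we now find coefficients such that
\[
\Delta_I(g):=E_{w(I)}(g)-\sum_\pi c_\pi\,g(\pi^{-1}I)=0\quad\text{for all $I\subseteq[n]$ and all $g$ with }\deg g\le j .
\]
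For $j=0$ this says that $\sum c_\pi=1$, and a single admissible map will do. Suppose that it holds for $j-1$. For $|S|=j$ let $\delta_I(S)=\Delta_I(y_S)\in\Lambda_r$, where $y_S=\prod_{u\in S}y_u$. We record three properties of these errors.
\begin{enumerate}
\item[(a)] \emph{Each $\delta_I$ is $(j-1)$-null.} Let $|S'|=j-1$. The function $(\sum_uy_u-w(I))y_{S'}$ is annihilated by $\Delta_I$, by \eqref{eq:E} and admissibility. It equals $\sum_{u\notin S'}y_{S'\cup\{u\}}$ up to a multiple of $y_{S'}$. So $\sum_{S\supseteq S'}\delta_I(S)=0$. Double counting gives the same for smaller sets $S'$.
\item[(b)] \emph{We have $\delta_\emptyset=0$ and $\delta_{[n]\setminus I}=(-1)^j\delta_I$.} This follows from \eqref{eq:E}, since $\overline{y_S}$ equals $(-1)^jy_S$ up to terms of lower degree.
\item[(c)] \emph{The function $I\mapsto\delta_I$ has degree at most $j$.} Both $w(I)$ and the $z_u(\pi^{-1}I)$ are linear in the indicators $x_1,\dots,x_n$ of $I$.
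\end{enumerate}

By (b), (c) and M\"obius inversion, for $I\subseteq[n-1]$ we have $\delta_I=\sum_{H\subseteq I}\eta_H$, where $H$ ranges over sets with $1\le|H|\le j$. Each $\eta_H$ is an integer combination of the $\delta_I$, and hence is $(j-1)$-null. List $H$ as $i_1,\dots,i_j$, with repetitions if necessary, and put $p_H(I)=\prod_{l=1}^j(x_{i_l}-x_n)$. Then
\[
\delta_I=\sum_Hp_H(I)\,\eta_H\qquad\text{for all }I\subseteq[n].
\]
For $n\notin I$ this is the previous formula. For $n\in I$ it follows from (b), because $p_H$ is also multiplied by $(-1)^j$ under complementation.

By Lemma~\ref{lem:pods}, it remains to correct an error of the form $p_H(I)\eta$, where $\eta=\sum_\eps(-1)^{|\eps|}\langle\{u_1^{\eps_1},\dots,u_j^{\eps_j}\}\rangle$ is a pod. For $\eps\in\{0,1\}^j$ define $\pi_\eps$ on the $2j$ points of the pod by
\[
\pi_\eps(u_l^{\eps_l})=\begin{cases}i_l&\text{if }u_l^{\eps_l}\in P,\\ n&\text{if }u_l^{\eps_l}\in M,\end{cases}
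\qquad
\pi_\eps(u_l^{1-\eps_l})=\begin{cases}n&\text{if }u_l^{1-\eps_l}\in P,\\ i_l&\text{if }u_l^{1-\eps_l}\in M.\end{cases}
\]
Evaluate the functions $y_u$ at $\pi_\eps^{-1}I$. Changing $\eps_l$ from $0$ to $1$ lowers $y_{u_l^0}$ by $x_{i_l}-x_n$, and raises $y_{u_l^1}$ by the same amount. In particular, the sums of the fibres do not depend on $\eps$. So a single assignment of the other points makes all the maps $\pi_\eps$ admissible.

The sum $\sum_\eps(-1)^{|\eps|}y_S(\pi_\eps^{-1}I)$ vanishes unless $S$ meets all $j$ pairs. Hence it is $0$ for $|S|<j$, and it is $p_H(I)\eta(S)$ for $|S|=j$. Adding suitable $\Lambda_r$-multiples of such alternating sums to $(c_\pi)$ therefore removes the error in degree $j$ and does not affect lower degrees.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $V$ be a finite abelian group of exponent $r$. Let $K\subseteq V^\cB$ be non-empty, closed, $G_q$-invariant and preserved by $x-y+z$. Then $K$ contains a $G_{qr^e}$-invariant function for some $e\geq0$.
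\end{theorem}

\begin{proof}
We may identify $f\in K$ with the function $X\mapsto(f(X),f(X^c))$ on small elements, replacing $V$ by $V^2$. We may also restrict $K$ to the functions with one fixed value at $\emptyset$. So let $K\subseteq V^\cS$, where $\cS$ is the set of non-empty small elements. Throughout the proof, $O$ denotes one of the $q$ orbits of $G_q$ on $\cS$.

The set $K$ is closed, and its projections to finitely many coordinates are cosets of subgroups. It is therefore defined by the \emph{valid equations}, i.e.\ those equations
\begin{equation}\label{eq:valid}
\chi_0(f(X_0))+\dots+\chi_m(f(X_m))=c
\end{equation}
that hold for all $f\in K$. Here the $X_l\in\cS$ are distinct and the $\chi_l\colon V\to\Q/\Z$ are homomorphisms. Let $W_O$ be the intersection of the kernels of all $\chi_l$ that occur in valid equations together with some $X_l\in O$. Changing the values of $f\in K$ on $O$ by arbitrary elements of $W_O$ keeps $f$ in $K$. So it suffices to find a function that is invariant modulo $W_O$ on each orbit $O$. From now on, values on $O$ are taken in $V/W_O$.

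\medskip\noindent\emph{Step 1: the functions in $K$ behave like polynomials.}
An \emph{$m$-cube in $O$} consists of pairwise disjoint sets $X,A_1^0,A_1^1,\dots,A_m^0,A_m^1\in\cB$ with the following properties. Their union is small, $X\ne\emptyset$, $w(A_l^0)\equiv w(A_l^1)\pmod q$ for all $l$, and the sets $X\cup\bigcup_lA_l^{\eps_l}$ lie in $O$. The sets $A_l^0,A_l^1$ may be empty. We claim that there is a $d\geq 1$ such that
\begin{equation}\label{eq:cube}
\sum_{\eps\in\{0,1\}^m}(-1)^{|\eps|}f\Big(X\cup\bigcup_lA_l^{\eps_l}\Big)=0
\end{equation}
for all $f\in K$, all $O$, and all $m$-cubes in $O$ with $m>d$.

The sum over an $(m+1)$-cube is a difference of two sums over $m$-cubes, and there are only finitely many pairs $(O,\chi_0)$. So it is enough to take a valid equation \eqref{eq:valid} with $X_0\in O$, and to show that $\chi_0$ annihilates the sum over any given $m$-cube in $O$.

For each $l\in[m]$ we have $X_0\notin\{\emptyset,\Omega,X_l,X_l^c\}$. Hence the algebra generated by $X_0,\dots,X_m$ has an atom inside $X_0$ and an atom outside $X_0$ that lie on the same side of $X_l$. Cut a chip $C_l^0$ of weight $w(A_l^0)$ from the first, and a chip $C_l^1$ of weight $w(A_l^1)$ from the second. If $A_l^0$ or $A_l^1$ is empty, use the empty set in place of the chip. Let $\gamma_\eps\in G_q$ realise the exchange of $C_l^0$ and $C_l^1$ for all $l$ with $\eps_l=1$.

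For $l\geq1$, the set $\gamma_\eps X_l$ does not depend on $\eps_l$. We apply \eqref{eq:valid} to the functions $f\circ\gamma_\eps$ and take the alternating sum, which gives
\[
\sum_\eps(-1)^{|\eps|}\chi_0(f(\gamma_\eps X_0))=0 .
\]
(We may assume $m\geq1$, by adding a term with $\chi_1=0$.) The sets $\gamma_\eps X_0$ are the vertices of the cube formed by $X_0\setminus\bigcup_lC_l^0$ and the chips. This cube has the same weights modulo $q$ as the given one. In both cubes, the complement of the union is large, and this determines largeness in the generated algebra. So the two cubes lie in the same $G_q$-orbit. As $K$ is invariant, the claim follows.

\medskip\noindent\emph{Step 2: some $g\in K$ depends only on the integer weight.}
By compactness it suffices to achieve this on a finite subalgebra $\cF$, with atoms $Y_1,\dots,Y_n$ and $n\ge2$. Write $Y_I=\bigcup_{i\in I}Y_i$ and $w_i=w(Y_i)$, and let $\cM=\{I: Y_I\text{ is large}\}$. Take $U$, $\sigma$ and $(c_\pi)$ from Lemma~\ref{lem:design}, and let $U'=[2d+1]\times[n]$.

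Consider the weighted algebra whose set of atoms is the disjoint union $U'\cup U$. The atoms in $U'$ have weight $0$, and $u\in U$ has weight $\sigma(u)$. A set $Z$ is large if $\{i:(h,i)\in Z\}\in\cM$ for at least $d+1$ of the rows $h$. We regard this algebra as a subalgebra of $\cB$.

For $i\in[n]$ and $J\subseteq[2d+1]$, let $\rho_{i,J}\colon U'\to[n]$ send $(h,i')$ to $i$ if $h\in J$, and to $i'$ otherwise. If $|J|\le d$ and $\pi$ is admissible, then $Y_I\mapsto\rho_{i,J}^{-1}I\cup\pi^{-1}I$ is an embedding of $\cF$. It extends to some $\gamma_{i,J,\pi}\in G_q$.

By M\"obius inversion there are integers $a_J$, for $|J|\le d$, such that $\sum_Ja_JQ(J)=Q([2d+1])$ for every function $Q$ of degree at most $d$. In particular $\sum_Ja_J=1$. Take any $f\in K$ and put
\[
g=\sum_{i,J,\pi}w_i\,a_J\,c_\pi\cdot(f\circ\gamma_{i,J,\pi}).
\]
The ring $\Lambda_r$ acts on $V$ through $\Z_r$, and the coefficients sum to $1$. So $g\in K$.

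Let $Y_I,Y_{I'}\in O$ have the same weight $k$. We show that $g(Y_I)=g(Y_{I'})$, by replacing $I$ with $I'$ first on $U$ and then on $U'$.

Fix $i$ and $J$. The set $Z'=\rho_{i,J}^{-1}I$ is non-empty and small. Let $M\subseteq U$ be the set of points of sign $-1$. Symmetric difference with $M$ preserves degrees, and it turns the subsets of $U$ of weight $k$ into the subsets of size $k+|M|$. By Lemma~\ref{lem:design}, it turns $\sum_\pi c_\pi(\langle\pi^{-1}I\rangle-\langle\pi^{-1}I'\rangle)$ into a $d$-null combination. By Lemma~\ref{lem:pods}, this is a combination of $d$-pods. When we undo the symmetric difference, each pair $u,u'$ of a pod offers a choice between $\{u\}$ and $\{u'\}$ if the signs agree, and between $\emptyset$ and $\{u,u'\}$ if they differ. After adding $Z'$, each pod thus becomes a $(d+1)$-cube in $O$. By \eqref{eq:cube},
\begin{equation}\label{eq:first}
\sum_\pi c_\pi f(Z'\cup\pi^{-1}I)=\sum_\pi c_\pi f(Z'\cup\pi^{-1}I').
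\end{equation}

Now fix $\pi$. The set $Z=\pi^{-1}I'$ is non-empty. Consider the function $Z'\mapsto f(Z'\cup Z)$ on the downward closed family of small subsets of $U'$. By \eqref{eq:cube}, its M\"obius coefficients vanish on sets with more than $d$ elements. So it is the restriction of a function $H$ of degree at most $d$ on all subsets of $U'$. For each $i$, the function $J\mapsto H(\rho_{i,J}^{-1}I)$ has degree at most $d$ as well. Its value at $J=[2d+1]$ is $H(U')$ if $i\in I$, and $H(\emptyset)$ otherwise. Hence
\begin{equation}\label{eq:second}
\sum_{i,J}w_ia_J\,f(\rho_{i,J}^{-1}I\cup Z)=kH(U')+(1-k)H(\emptyset),
\end{equation}
and the same formula holds with $I'$ in place of $I$. Together, \eqref{eq:first} and \eqref{eq:second} give $g(Y_I)=g(Y_{I'})$.

\medskip\noindent\emph{Step 3: the dependence on the weight is periodic.}
On $O$ we now have $g(X)=\psi(w(X))$, where $\psi$ is defined on a residue class modulo $q$. Let $(\partial\psi)(k)=\psi(k+q)-\psi(k)$. Applying \eqref{eq:cube} to cubes of chips with $A_l^0=\emptyset$ and $w(A_l^1)=q$ shows that $\partial^{d+1}\psi=0$. For large $e$, all the numbers $\binom{r^e}1,\dots,\binom{r^e}d$ are divisible by $r$. Then $(1+\partial)^{r^e}\psi=\psi$, so $\psi$ has period $qr^e$. Thus $g$ is $G_{qr^e}$-invariant modulo $W_O$ on every $O$, as required.
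\end{proof}

\section{The two-variable conditions of Taylor algebras}\label{sect:main}

Let $\algA$ be a finite idempotent Taylor algebra. By a \emph{$q$-subpower} we mean a non-empty, closed, $G_q$-invariant subuniverse $L$ of $\algA^\cB$. Its \emph{domains} $L_X=\{f(X):f\in L\}$ are subuniverses of $\algA$, and they depend only on the orbit of $X$. We will shrink the domains until they are singletons. We first treat one orbit at a time, with $q$ fixed.

\begin{lemma}\label{lem:strong}
Suppose that some domain of a $q$-subpower $L$ has a non-trivial strong subuniverse. Then $L$ contains a $q$-subpower in which this domain is strictly smaller.
\end{lemma}

\begin{proof}
Let $D$ be the domain in question, belonging to the orbit $O$. If $O$ is $\{\emptyset\}$ or $\{\Omega\}$, we can simply fix the value at this coordinate, by idempotence. Otherwise we may assume that $O$ consists of small elements, since complementation commutes with $G_q$.

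Choose a type $\mathcal T$ for which $D$ has a non-trivial strong subuniverse, taking the central type if possible. Let $\mathcal X$ be the set of non-trivial strong subuniverses of this type. For $X\in O$ and $B\in\mathcal X$ put
\[
L(X,B)=\{f\in L:f(X)\in B\}\neq\emptyset .
\]

It suffices to find a $B\in\mathcal X$ for which the sets $L(X,B)$, $X\in O$, intersect pairwise. Indeed, by Theorem~\ref{thm:zhuk}(3) and induction, any finitely many of these sets then intersect. By compactness, $\bigcap_{X\in O}L(X,B)$ is non-empty, and it is the required $q$-subpower.

Suppose there is no such $B$. For every $B\in\mathcal X$ choose $X,Y\in O$ with $L(X,B)\cap L(Y,B)=\emptyset$, and let $B'=\{f(Y):f\in L(X,B)\}$. This set is non-empty and disjoint from $B$, so $B'\in\mathcal X$ by Theorem~\ref{thm:zhuk}(2). Fix a $B$ that lies on a cycle of the map $B\mapsto B'$, together with its pair $X,Y$. Going around the cycle, and using that $G_q$ is transitive on $O$, we find a $Z\in O$ with
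\[
L(X,B)\subseteq L(Y,B')\subseteq L(Z,B).
\]

Define an invariant quasiorder on $O$ by letting $X_1\preceq X_2$ if $L(X_1,B)\subseteq L(X_2,B)$. Then $X\preceq Z$ and $X\not\preceq Y$, and in particular $X\neq Y$. We are free to move $Z$ by any element of $G_q$ that fixes $Y$. So by Lemma~\ref{lem:generic}(\ref{itm:indep}) we may assume that an atom of the algebra generated by $X,Y$ meets an atom of the algebra generated by $Y,Z$ whenever both lie on the same side of $Y$.

The quasiorder is not all of $O^2$. By Lemma~\ref{lem:order}(2), $X$ and $Z$ are therefore comparable under inclusion.
\begin{itemize}
\item If $X\subseteq Z$, then $X\setminus Y$ misses the non-empty set $Y^c\cap Z^c$. So $X\setminus Y$ is empty, and $X\subsetneq Y$.
\item If $Z\subseteq X$, then $Z\subseteq Y$ for the same reason. Now $Y\setminus X$ misses the non-empty set $Y\cap Z$, and so $Y\subsetneq X$.
\end{itemize}
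The two conclusions exclude each other, so $X\ne Z$. In both cases, Lemma~\ref{lem:order}(1) shows that $(X,Y)$ is in the orbit of $(X,Z)$. Hence $X\preceq Y$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $\algA$ be a finite idempotent Taylor algebra. Every $q$-subpower of $\algA$ contains a $G_{qs}$-invariant function, for some $s$ whose prime divisors are affine primes of $\algA$.
\end{theorem}

\begin{proof}
We use induction on the largest size of a domain of the subpower $L$, for all $q$ simultaneously. As $G_q$ has finitely many orbits on $\cB$, finitely many applications of Lemma~\ref{lem:strong} ensure that no domain has a non-trivial strong subuniverse. If all domains are singletons, then $L$ has one element, and we are done.

Otherwise, Theorem~\ref{thm:zhuk}(1) gives every domain $L_X$ with at least two elements a homomorphism $h_X$ onto a $p$-affine algebra $V_X$, where $p$ may depend on $X$. For singleton domains let $V_X=\{0\}$. We make the same choice on each orbit, and regard the finitely many groups $V_X$ as subgroups of their direct product $V$. The exponent $r$ of $V$ is a product of affine primes. Let
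\[
K=\big\{(h_X(f(X)))_{X\in\cB}:f\in L\big\}\subseteq V^\cB .
\]
This set is non-empty, closed and $G_q$-invariant.

Let $u$ be a WNU term of arity $n$. By \eqref{eq:wnu}, $n$ is coprime to $r$, so we can choose $j$ with $n^j\equiv1\pmod r$ and $n^j>r$. The $n^j$-ary term obtained by composing $u$ with itself in $j$ levels acts on every $V_X$ as the sum of its arguments. Substituting $x$ once, $y$ in $r-1$ places and $z$ in all other places gives $x-y+z$ on every $V_X$. So this operation preserves $K$.

By Theorem~\ref{thm:affine}, $K$ contains a $G_{qr^e}$-invariant function. By idempotence, its preimage in $L$ is a $qr^e$-subpower. The domain of this subpower at $X$ lies in one fibre of $h_X$, so the induction hypothesis applies.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\algA$ be a finite idempotent Taylor algebra. There are an integer $q\ge1$, whose prime divisors are affine primes of $\algA$, and binary terms $(b_\tau)_{\tau\in T_q}$ with $b_\bot=x$ and $b_\top=y$, such that the following holds. For every $n$-ary ballot $\beta$, the algebra $\algA$ has an $n$-ary term $t_\beta$ with
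\[
t_\beta[I]\approx b_{\beta_q(I)}(x,y)\qquad\text{for all }I\subseteq[n].
\]
\end{theorem}

\begin{proof}
Let $\algF$ be the algebra of binary term operations of $\algA$. It is a finite algebra in the variety generated by $\algA$. Let $L$ consist of all $f\in F^\cB$ such that, for every finite subalgebra of $\cB$ with atoms $Y_1,\dots,Y_n$, some $n$-ary term $t$ satisfies
\[
f\Big(\bigcup_{i\in I}Y_i\Big)=t[I]\qquad\text{for all }I\subseteq[n].
\]
Then $L$ is a closed subuniverse that is invariant under all Boolean automorphisms. It is non-empty: fix a point of $\Omega$, and let $f(X)$ be $y$ if $X$ contains this point and $x$ otherwise.

By Theorem~\ref{thm:fixed}, $L$ contains a $G_q$-invariant function $f$ for some $q$ of the required form. Let $b_\tau$ be its value on the orbit with outcome $\tau$. By idempotence, $b_\bot=x$ and $b_\top=y$. Given a ballot, embed the weighted algebra of subsets of its support into $\cB$. Take the term that the definition of $L$ provides for this subalgebra, and add dummy variables outside the support.
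\end{proof}

\begin{corollary}\label{cor:classification}
For a two-variable condition $\Sigma$ the following are equivalent:
\begin{enumerate}
\item $\Sigma$ holds in every locally finite Taylor variety;
\item $\Sigma$ holds in every finite idempotent Taylor algebra;
\item $\Sigma$ holds in $\algE_q$ for every $q$;
\item $\Sigma$ has a ballot solution.
\end{enumerate}
These conditions can be tested in polynomial time. Moreover, $\Sigma$ characterises the Taylor varieties among the locally finite ones if and only if it is non-trivial and has a ballot solution.
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). To derive (1) from (4), apply Theorem~\ref{thm:main} to the idempotent reduct of the free algebra on two generators. Identities in two variables that hold in this algebra hold in the whole variety.

Assume (3). For each $k$ we then have an assignment of ballots that solves $\Sigma$ with the weights taken modulo $k!$. One choice of supports and majority families occurs for infinitely many $k$. For this choice, the requirements on the weights form a system of integer linear equations that is solvable modulo every integer. By the Smith normal form it is solvable over $\Z$, so (4) holds. The last sentence of the corollary follows at once.

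For the algorithm, start with the full support $S_f$ for every symbol $f$. For each identity $f[I]\approx g[J]$, read in both directions, delete $J$ from $S_g$ if $S_f\cap I=\emptyset$, and delete the complement of $J$ from $S_g$ if $S_f\subseteq I$. Repeat until nothing changes. The supports of any solution stay inside the sets $S_f$, so we reject if one of them becomes empty.

Otherwise, the final supports give matching outcomes $\bot$ and $\top$ in all identities. Any solution extends to these supports: give the new positions weight $0$, and let the majority families ignore them. This can only turn $\bot$ into $(0,0)$, or $\top$ into $(1,1)$, and it does so on both sides of an identity.

With the supports fixed, the weights and the majority families can be found independently. The weights are given by a linear system over $\Z$, which can be solved in polynomial time \cite{KB}. For the families, we must choose for every identity with outcome other than $\bot,\top$ whether $I$ and $J$, or their complements, are to be majorities. A choice extends to majority families exactly if the sets chosen for each $f$ intersect pairwise within $S_f$. This is an instance of 2-SAT.
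\end{proof}

If $\algA$ has no affine primes, then $q=1$, and we recover the four-element test algebra of \cite{Brady,DMUZ}. We also obtain a sharper form of Zhuk's theorem \cite{ZhukXY}.

\begin{corollary}
Let $\algA$ and $q$ be as in Theorem~\ref{thm:main}, and let $n$ be odd and coprime to $q$. Then $\algA$ has an $n$-ary term $t$ such that, for $0<|I|<n$, the minor $t[I]$ depends only on $|I|\bmod q$ and on whether $|I|>n/2$. This applies whenever $\algA$ has a WNU term of odd arity $n$.
\end{corollary}

\begin{proof}
Use the ballot with full support, simple majority, and all weights congruent to $n^{-1}$ modulo $q$. The last claim follows from \eqref{eq:wnu}.
\end{proof}

\begin{example}\label{ex:new}
Consider the identities
\begin{align*}
t(y,x,x,x,x)&\approx t(x,y,y,x,x),\\
t(x,y,x,x,x)&\approx t(y,x,x,y,x),\\
t(x,x,y,x,x)&\approx t(y,x,x,x,y).
\end{align*}
They are solved by the ballot with full support, simple majority and weights $(1,1,0,0,-1)$. So they hold in every finite idempotent Taylor algebra.

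On the other hand, the equations $w_1=w_2+w_3$, $w_2=w_1+w_4$, $w_3=w_1+w_5$ have no non-negative solution other than zero. So the identities fail in the algebra of rational convex combinations on $\Q$, which has Siggers terms and symmetric terms of all arities. They are therefore not a consequence of cyclic, Siggers or XY-symmetric terms alone.
\end{example}

\section{Finitely tractable promise CSPs}\label{sect:pcsp}

A \emph{template} is a pair $(\sA,\sB)$ of finite relational structures with a homomorphism $\sA\to\sB$. It is \emph{finitely tractable} if $\sA\to\sC\to\sB$ for some finite structure $\sC$ with a WNU polymorphism. If $\mathsf P\ne\mathsf{NP}$, this is equivalent to the existence of a finite sandwiched structure with a polynomial time CSP, as one sees by passing to a core and applying \cite{Bulatov,ZhukDich}.

Let $\sA$ have universe $\{0,1\}$. We define a structure $\sA_q$ on the $(2q+2)$-element set $T_q$. For a $k$-ary relation $R$ of $\sA$, the corresponding relation of $\sA_q$ consists of all tuples
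\begin{equation}\label{eq:tuples}
(\beta_q(I_1),\dots,\beta_q(I_k)),\qquad I_j=\{i\in[n]:r^i_j=1\},
\end{equation}
where $n\ge1$, $r^1,\dots,r^n\in R$, and $\beta$ is an $n$-ary ballot. In terms of Example~\ref{ex:Eq}, this is the subuniverse of $T_q^k$ generated by $R$, with $0$ and $1$ renamed to $\bot$ and $\top$. So $\sA_q$ is computable, it has a WNU polymorphism, and $\sA\to\sA_q$.

\begin{corollary}\label{cor:pcsp}
A template $(\sA,\sB)$ with $A=\{0,1\}$ is finitely tractable if and only if $\sA_q\to\sB$ for some $q$.
\end{corollary}

\begin{proof}
One direction is immediate. For the other, let $h\colon\sA\to\sC$, and apply Theorem~\ref{thm:main} to the algebra of idempotent polymorphisms of $\sC$. The map $\tau\mapsto b_\tau(h(0),h(1))$ sends the tuple \eqref{eq:tuples} to $t_\beta(h(r^1),\dots,h(r^n))$. So it is a homomorphism $\sA_q\to\sC$.
\end{proof}

No fixed $q$ works for all templates, since the smallest tractable sandwich of a Boolean template can be arbitrarily large \cite{KMZ}. This changes if the relations of $\sA$ are \emph{symmetric}, i.e.\ invariant under all permutations of their coordinates.

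\begin{theorem}\label{thm:symmetric}
Let $(\sA,\sB)$ be a template with $A=B=\{0,1\}$, in which all relations of $\sA$ are symmetric. Then $(\sA,\sB)$ is finitely tractable if and only if the six-element structure $\sA_2$ has a homomorphism to $\sB$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:pcsp}, we have to turn a homomorphism $\varphi\colon\sA_q\to\sB$ into a homomorphism $\varphi'\colon\sA_2\to\sB$. Since $\sA_{2q}\to\sA_q$, we may assume that $q$ is even. We will use that two subsets of $\Z_q$ whose sizes sum to more than $q$ have sumset $\Z_q$.

Call $m\in\{0,1\}$ \emph{alternating} if $\varphi(m,c)$ is a non-constant function of the parity of $c$. For non-alternating $m$, choose $v_m\in\{0,1\}$ such that $C_m=\{c\in\Z_q:\varphi(m,c)=v_m\}$ has at least $q/2$ elements. This set contains residues of both parities, so $C_m-C_m$ generates $\Z_q$. If neither $0$ nor $1$ is alternating, we can arrange that $1\in C_0+C_1$. This is automatic unless $|C_0|=|C_1|=q/2$, and in that case we switch $v_1$ if necessary.

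Let $\varphi'$ agree with $\varphi$ on $\bot$ and $\top$. For alternating $m$ put $\varphi'(m,c\bmod2)=\varphi(m,c)$, and for the other $m$ let $\varphi'(m,\cdot)$ be constant with value $v_m$.

Take a tuple as in \eqref{eq:tuples}. Let $J$ be the set of coordinates whose outcome has the form $(m_j,c_j)$. We have to show that the $\varphi'$-image of its reduction modulo $2$ lies in the relation of $\sB$. For this it suffices to replace the $c_j$ by residues $c_j'$, staying in the relation of $\sA_q$, so that
\begin{equation}\label{eq:goal}
c'_j\equiv c_j\pmod 2\ \text{ if $m_j$ is alternating},\qquad c_j'\in C_{m_j}\ \text{ otherwise}.
\end{equation}
We may assume $J\neq\emptyset$. The tuples $r^i$ in the support of $\beta$ agree outside $J$. Let $R'\subseteq\{0,1\}^J$ be the symmetric relation obtained from $R$ by fixing these common entries. We can add all the corresponding tuples of $R$ to the support, with weight $0$ and ignored by the majority family, without changing any outcome. By then changing the weights, we can make $(c'_j)_{j\in J}$ equal to any element of the affine hull $H$ of $R'$ modulo $q$.

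If $R'$ has only constant tuples, then all the pairs $(m_j,c_j)$ are equal and $H$ contains all constant tuples, so \eqref{eq:goal} can be met. Otherwise, by symmetry, $H$ contains every tuple with the same sum as $(c_j)_{j\in J}$. We distinguish three cases.

\emph{Some $m_{j_0}$ is alternating.} For $j\ne j_0$, choose $c_j'$ with the parity of $c_j$ so that \eqref{eq:goal} holds. Then correct the sum at $j_0$, by an even amount.

\emph{No $m_j$ is alternating and $|J|\ge3$.} Let $C,C'$ be two of the sets $C_{m_j}$, possibly equal. If $|C+C'|\le q/2$, then $C'$ has exactly $q/2$ elements and is invariant under translation by $C-C$, which is impossible. So $|C+C'|>q/2$, and the sum of the three or more sets $C_{m_j}$ is $\Z_q$.

\emph{No $m_j$ is alternating and $|J|=2$.} Here $R'$ contains $(0,1)$ and $(1,0)$. If it has a further tuple, then $H=\Z_q^2$. If not, then the two values $m_j$ differ and the two values $c_j$ sum to $1$, so we can use $1\in C_0+C_1$.
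\end{proof}

For instance, apply the ballot with simple majority and weights $(1,1,-1)$ to the three tuples of the 1-in-3 relation. The result is a constant tuple in $\sA_2$. This recovers Barto's theorem \cite{Barto} that 1-in-3 versus not-all-equal is not finitely tractable.

\section{Discussion and open problems}\label{sect:open}

The algebras $\algE_q$ are no longer sufficient as test cases if the number of variables is unrestricted. The cyclic loop condition
\[
t(x_1,\dots,x_8)\approx t(x_2,x_3,x_1,x_5,x_6,x_7,x_8,x_4)
\]
holds in every $\algE_q$: take full support, the majority of the first three arguments, and the weights $(2,2,2,-1,-1,-1,-1,-1)$. It fails in the dual discriminator algebra on $[8]$, which is Taylor. Indeed, the permutation $(123)(45678)$ is an automorphism of this algebra, and it would have to fix $t(1,\dots,8)$. Identities in more variables are closely tied to the search for uniform CSP algorithms; see \cite{ZhukSingleton,BHZ}.

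\begin{question}
Which linear conditions in three variables hold in every finite idempotent Taylor algebra?
\end{question}

Our proof restricts the prime divisors of the modulus $q$, but it does not bound their exponents.

\begin{question}
How large does $q$ in Theorem~\ref{thm:main} have to be, as a function of $|A|$?
\end{question}

Finally, the proof of Theorem~\ref{thm:symmetric} relies on $\sB$ having only two elements.

\begin{question}
Is finite tractability decidable for templates $(\sA,\sB)$ in which $\sA$ is Boolean and symmetric, and $\sB$ is an arbitrary finite structure?
\end{question}

\end{document}
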